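\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bz}{{\bf z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Uniqueness of scalar-flat K\"ahler toric metrics]{A short proof of uniqueness for scalar-flat K\"ahler metrics on non-compact toric $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{sd}, Sena-Dias shows that every $J$-complete scalar-flat K\"ahler toric metric on a strictly unbounded toric surface is one of the metrics constructed in \cite{as}. We give a short proof which needs no completeness assumption. The main step, that Donaldson's isothermal coordinates are global, comes from applying the maximum principle to one explicit function. We also recover the fact that such a metric is determined by its behaviour at infinity.
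\end{abstract}

\maketitle

\section{Introduction}
Donaldson \cite{d1} recast in action-angle coordinates a construction of Joyce \cite{j} which produces local scalar-flat K\"ahler metrics with torus symmetry. Abreu and Sena-Dias \cite{as} used it to equip each strictly unbounded toric $4$-manifold with a family of scalar-flat K\"ahler toric metrics $g_\nu$, where $\nu$ ranges over a closed cone in $\bbR^2$. These are of two kinds.
\begin{itemize}
\item The metric $g_0$ is the ALE metric of Calderbank and Singer \cite{cs}.
\item The $g_\nu$ with $\nu\neq0$ are called Donaldson generalised Taub-NUT metrics, after the examples on $\bbR^4$ in \cite{d2}.
\end{itemize}
Conversely, any scalar-flat K\"ahler toric metric comes with a holomorphic map $\bz=H+ir$ from the interior of the moment polygon to the upper half-plane. To classify the metrics one has to show that
\begin{enumerate}
\item the map $\bz$ is a bijection,
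\item its inverse, which solves a linear PDE, is one of the solutions in \cite{as}.
\end{enumerate}
Our aim is to do this by elementary means, and so to give a short proof of the main theorem of \cite{sd}.

\begin{thm}\label{unique}
Let $g$ be the metric defined by a compatible, torus invariant complex structure $J$ on a strictly unbounded toric $4$-manifold $(X,\omega)$. If $g$ is scalar-flat, then it is either the ALE metric $g_0$ or a Donaldson generalised Taub-NUT metric $g_\nu$.
\end{thm}

The second theorem of \cite{sd} then follows by a computation with explicit formulas. It is stated precisely in Section \ref{sec_asymptotic}.

\begin{thm}\label{asymptotic}
If moreover $g$ is asymptotic to the model metric with parameter $\nu'$, then $g=g_{\nu'}$.
\end{thm}

The two-step strategy was proposed by Wright \cite{wr} and carried out in \cite{sd}. There, injectivity of $\bz$ is proved by continuing $\bz$ inside the oriented double cover of the real locus of $X$. Surjectivity uses the uniformization theorem, a study of the uniformizing map at the boundary, Carath\'eodory's theorem, Schwarz reflection and Picard's theorem. Weber \cite{w1,w2} classifies scalar-flat metrics on a wider class of closed polygons. He too proves injectivity and surjectivity separately \cite[Proposition 1.3]{w2}, and he concludes with a Liouville theorem for a degenerate elliptic equation \cite[Theorems 1.4 and 1.5]{w2}.

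What is new here is the proof of step (1), in Section \ref{sec_z}. We never leave the polygon. If $u$ is the symplectic potential, the operator $u^{jk}\p_j\p_k$ annihilates affine functions, and this gives it a maximum principle on unbounded domains. It also annihilates the bounded function
\[
3|\bz|-|\bz-1|-2|\bz+1|+1
\]
and its rescalings. Following the set where these are positive shows that $\bz$ is proper, and a winding number then gives injectivity and surjectivity together. For step (2) we keep Wright's reduction to harmonic functions on $\bbR^5$ and the mean value argument of \cite{sd}. We apply them using only the continuous boundary values of $\bz^{-1}$, so the boundary analysis of $\nabla u$ in \cite{sd} is not needed.

\begin{rems}
In \cite{sd}, $J$ is assumed to be complete, that is, equivariantly biholomorphic to Guillemin's complex structure. We do not use this, and neither does Weber. Our proof of Theorem \ref{unique} also applies unchanged when the unbounded edges are parallel, provided that the polygon has a vertex.

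The cone of parameters is the closed cone of \cite[Theorem 4.1]{as}. The inequalities defining it are written as strict in \cite{sd}, but its boundary cannot be left out, even for complete $J$. See Example \ref{exceptional}.
\end{rems}

\section{Toric $4$-manifolds and their polygons}
We fix notation here and refer to \cite{as,kl} for background.

\begin{defn}
A toric $4$-manifold is a connected symplectic $4$-manifold $(X,\omega)$ with an effective Hamiltonian action of $\bbT^2=\bbR^2/2\pi\bbZ^2$ and a proper moment map $\phi$. It is strictly unbounded if $\phi(X)$ is a polygon with finitely many edges, two of which are unbounded and not parallel.
\end{defn}

The map $\phi$ identifies $X/\bbT^2$ with the closure of
\[
P=\{x\in\bbR^2:\ l_i(x)=x\cdot\nu_i-\lambda_i>0,\ i=1,\dots,d\},
\]
where $\nu_i$ is the primitive inward normal of the edge $E_i$. We number the edges consecutively, with $E_1$ and $E_d$ unbounded and $\det(\nu_i,\nu_{i+1})=-1$. For $v=(v_1,v_2)$ put $v^\perp=(v_2,-v_1)$, so that $v^\perp\cdot w=\det(w,v)$ and $v^{\perp\perp}=-v$.

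Let $c:\bbR\to\p P$ be the parametrization which has velocity $\nu_i^\perp$ along $E_i$ and passes through $E_1\cap E_2$ at time $0$. It keeps $P$ on its left. Define $0=a_1<\dots<a_{d-1}$ by $c(-a_i)\in E_i\cap E_{i+1}$. Then
\begin{equation}\label{c}
c(t)=c(0)+t\nu_1^\perp+\sum_{i=1}^{d-1}\min(t+a_i,0)\,(\nu_{i+1}-\nu_i)^\perp .
\end{equation}

\section{The symplectic potential}
Let $g$ be any K\"ahler toric metric on $(X,\omega)$. In suitable action-angle coordinates on $\phi^{-1}(P)$,
\[
g=u_{jk}\,dx_j\,dx_k+u^{jk}\,d\theta_j\,d\theta_k,
\]
where $u$ is a smooth function on $P$ with positive definite Hessian $(u_{jk})$, and $(u^{jk})$ is the inverse matrix (see \cite{a2,acgt}). Repeated indices are summed. As in \cite{as,sd}, metrics with the same $\Hess u$ are regarded as equal, since they differ only by the choice of angle coordinates. Put
\[
A=(u^{jk}),\qquad r=\sqrt{\det A},\qquad V^j=\tfrac12\,\p_k u^{jk}.
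\]
The symbols $\nabla$ and $\dive$ refer to the Euclidean structure of $\bbR^2$. By Abreu's formula \cite{a1}, $g$ is scalar-flat if and only if
\begin{equation}\label{abreu}
\dive V=0.
\end{equation}
Also $\p_ku^{jk}=-u^{ja}u_{abk}u^{bk}=-u^{ja}\p_a\log\det\Hess u$, that is,
\begin{equation}\label{V}
rV=A\nabla r .
\end{equation}
We need only the following part of the standard boundary conditions \cite{acgt}.

\begin{lemma}\label{boundary}
Both $r$ and $V$ extend continuously to $\bar P$. On $E_i$ we have $r=0$ and $V\cdot\nu_i=1$.
\end{lemma}
\begin{proof}
The matrix $A$ is the Gram matrix of the generators of the action. Since $\det g=1$ in action-angle coordinates, $2V^j=\Delta_g x_j$. So $A$ and $V$ come from smooth invariant functions on $X$, and are continuous on $\bar P$.

The circle generated by $\nu_i$ fixes the surface $\phi^{-1}(E_i)$, so $r=0$ on $E_i$. It rotates the normal planes of this surface with unit speed, and its Hamiltonian $l_i$ is minimal there. Hence the Riemannian Hessian of $l_i$ has eigenvalues $0,0,1,1$ along the surface, and $2V\cdot\nu_i=\Delta_g l_i=2$.
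\end{proof}

\section{Donaldson's form of Joyce's construction}
We first write down the metrics $g_\nu$. Let $\bbH=\{z=H+ir:r>0\}$, $H_i=H+a_i$ and $\rho_i=|z+a_i|$. For $\nu\in\bbR^2$ define maps $\bbH\to\bbR^2$ by
\begin{align*}
\xi_\nu&=\nu_1\log r+\frac12\sum_{i=1}^{d-1}\log(H_i+\rho_i)\,(\nu_{i+1}-\nu_i)+H\nu,\\
\mu_\nu&=c(0)+H\nu_1^\perp+\frac12\sum_{i=1}^{d-1}(H_i-\rho_i)(\nu_{i+1}-\nu_i)^\perp-\frac{r^2}{2}\nu^\perp .
\end{align*}
Differentiating shows that they satisfy Donaldson's relations
\begin{equation}\label{conjugate}
\p_H\mu_\nu=r(\p_r\xi_\nu)^\perp,\qquad \p_r\mu_\nu=-r(\p_H\xi_\nu)^\perp .
\end{equation}

\begin{thm}[Abreu and Sena-Dias, {\cite[Theorem 4.1]{as}}]\label{existence}
Suppose that
\begin{equation}\label{cone}
\det(\nu,\nu_1)\geq0,\qquad \det(\nu,\nu_d)\geq0 .
\end{equation}
Then $\mu_\nu$ is a diffeomorphism from $\bbH$ onto $P$, and $X$ carries a scalar-flat K\"ahler toric metric $g_\nu$ whose potential satisfies $(\nabla u_\nu)\circ\mu_\nu=\xi_\nu$.
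\end{thm}

This result serves only as the definition of $g_\nu$.

\begin{exa}\label{exceptional}
Take $X=\bbC^2$, $\nu_1=(0,1)$, $\nu_2=(1,0)$ and $\nu=(\frac12,0)$, which is on the boundary of the cone. Up to an affine function,
\[
u_\nu=\tfrac12\left(x_1\log x_1+x_2\log x_2-x_2\log(1+x_1)\right)+\tfrac14x_1^2 .
\]
This is an exceptional Taub-NUT metric in the terminology of \cite{w2}. The functions $\exp(\p_ju_\nu+i\theta_j)$ give an equivariant biholomorphism onto $\bbC^2$, so $J$ is complete.
\end{exa}

Two operators will be used, one on $P$ and one on $\bbH$:
\[
L\varphi=u^{jk}\p_j\p_k\varphi,\qquad \cL F=F_{HH}+F_{rr}-\frac{F_r}{r}.
\]
The functions $1$, $H$ and $|z-a|$, for $a\in\bbR$, all solve $\cL F=0$. Together with (\ref{c}), this shows that the ALE map $\mu_0$ is continuous on $\bar\bbH$ and satisfies
\begin{equation}\label{ALE}
\cL\mu_0=0,\qquad \mu_0|_{\bbR}=c,\qquad |\mu_0|\leq C(1+|z|).
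\end{equation}

From now on $g$ is an arbitrary scalar-flat K\"ahler toric metric on $X$. The next lemma reverses the construction. It is essentially due to Donaldson \cite{d0,d1}. We write $\langle d\varphi,d\psi\rangle=\nabla\varphi\cdot A\nabla\psi$.

\begin{lemma}\label{isothermal}
There is a continuous function $H$ on $\bar P$, smooth in $P$, such that $\bz=H+ir$ has the following properties.
\begin{enumerate}
\item $\bz(P)\subset\bbH$, and $\bz(c(t))=t$ for all $t\in\bbR$.
\item $A\nabla H=r(\nabla r)^\perp$ and $A\nabla r=-r(\nabla H)^\perp$. The map $\bz$ is holomorphic for the conformal structure of $\Hess u$ and the standard orientation of $P$.
\item $L(F\circ\bz)=|dr|^2\,(\cL F)\circ\bz$ for every smooth $F$ on $\bbH$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{abreu}) there is an $H$ on $P$ with $\nabla H=V^\perp$. Integrating along segments and using Lemma \ref{boundary}, we see that $H$ extends continuously to $\bar P$, and that $H\circ c$ has derivative $V^\perp\cdot\nu_i^\perp=1$ along $E_i$. Normalizing by $H(c(0))=0$ gives (1).

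The two identities in (2) follow from (\ref{V}) and from $A(Av)^\perp=(\det A)v^\perp$, which holds for any symmetric $2\times2$ matrix. They give
\[
\langle dH,dr\rangle=0,\qquad |dH|^2=|dr|^2,\qquad \det D\bz=|dr|^2/r\geq0,
\]
so $\bz$ is holomorphic.

Finally, $L\varphi=\dive(A\nabla\varphi)-2V\cdot\nabla\varphi$. Therefore
\[
LH=\dive\left(r(\nabla r)^\perp\right)=0,\qquad Lr=\dive(rV)-2V\cdot\nabla r=-|dr|^2/r,
\]
and (3) is the chain rule.
\end{proof}

\section{The map $\bz$ is a global coordinate}\label{sec_z}
This section contains the main step.

\begin{prop}\label{global}
The map $\bz:\bar P\to\bar\bbH$ is a homeomorphism, and it restricts to a diffeomorphism from $P$ onto $\bbH$.
\end{prop}

We use two lemmas. The first is a maximum principle of Phragm\'en--Lindel\"of type. Closures and boundaries of subsets of $P$ are taken in $\bbR^2$.

\begin{lemma}\label{max}
Let $W\subset P$ be open. Let $\varphi$ be continuous and bounded above on $\bar W$, and smooth with $L\varphi=0$ in $W$. If $\varphi\leq0$ on $\p W$, then $\varphi\leq0$ in $W$.
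\end{lemma}
\begin{proof}
The affine function $\ell=l_1+\dots+l_d$ is non-negative and proper on $\bar P$, and $L\ell=0$. Let $\epsilon>0$. If $\varphi-\epsilon\ell$ were positive somewhere, it would attain a positive maximum at a point of $W$. By Hopf's strong maximum principle it would be a positive constant on a component of $W$, contradicting the boundary condition. So $\varphi\leq\epsilon\ell$, and we let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{barrier}
The function $\beta(z)=3|z|-|z-1|-2|z+1|+1$ is bounded and solves $\cL\beta=0$. Moreover
\begin{enumerate}
\item[(a)] $\beta<0$ for $|z|<1/3$,
\item[(b)] $\beta\leq0$ on the half-line $[0,\infty)$,
\item[(c)] $\beta>0$ at all points of $\bbH$ close enough to $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have already noted that each term solves the equation. The triangle inequality gives $|\beta|\leq4$ and $\beta\leq6|z|-2$, whence (a). On $[0,\infty)$ we have $\beta=\min(2H-2,0)$, whence (b). For $H$ near $4$ and $r$ small,
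\[
\beta=\frac{r^2}{2}\left(\frac3H-\frac1{H-1}-\frac2{H+1}\right)+O(r^4)=\frac{(H-3)\,r^2}{2H(H^2-1)}+O(r^4),
\]
whence (c).
\end{proof}

The idea is that the region where $\beta$ is positive starts next to the positive real axis. The maximum principle forces it to reach the negative real axis, and it can only do so by going around a half-disc. Controlling the sign sets of a solution in this way is a classical device in the plane, familiar from the Rad\'o--Kneser--Choquet theorem (see \cite{du}).

\begin{proof}[Proof of Proposition \ref{global}]
Fix $R>0$ and put $b=\beta(\bz/3R)$. This function is bounded and continuous on $\bar P$, and $Lb=0$ by Lemma \ref{isothermal}(3).

\emph{A cross-cut on which $|\bz|\geq R$.} Let $p=c(12R)$. By (c), $b>0$ at all points of $P$ near $p$. Let $W$ be the component of $\{x\in P:b(x)>0\}$ which contains these points. By Lemma \ref{max} there is a point $q\in\p W$ with $b(q)>0$. Since $b$ vanishes on $\p W\cap P$, the point $q$ lies on $\p P$. Then (a) and (b) show that $\bz(q)\leq-R$.

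By continuity of $b$ and convexity of $P$, all points of $P$ near $q$ belong to $W$. So $p$ and $q$ can be joined by a simple polygonal arc $\gamma$ which lies in $W$ apart from its endpoints. On $\gamma$ we have $b\geq0$, and hence $|\bz|\geq R$ by (a).

\emph{Properness.} The arc $\gamma$ divides $P$ into two regions. One of them, $D$, is bounded, and is enclosed by $\gamma$ and the part of $\p P$ between $q$ and $p$. The boundary of the other consists of $\gamma$ and the rest of $\p P$, so $|\bz|\geq R$ on it. Applying Lemma \ref{max} to $R-|\bz|$ shows that $|\bz|\geq R$ throughout this second region. Thus
\begin{equation}\label{proper}
\{x\in\bar P:|\bz(x)|<R\}\subset\bar D .
\end{equation}

\emph{Degree.} Let $w\in\bbH$ with $|w|<R$. The loop $\bz(\p D)$ runs along the real axis from $\bz(q)\leq-R$ to $12R$, and then returns within $\{z\in\bar\bbH:|z|\geq R\}$. So it winds once around $w$. By the argument principle, $\bz$ takes the value $w$ exactly once in $D$, counting multiplicity. By (\ref{proper}) it does not take this value elsewhere.

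Since $R$ is arbitrary, $\bz:P\to\bbH$ is a bijection without critical points. By Lemma \ref{isothermal}(1) and (\ref{proper}), $\bz:\bar P\to\bar\bbH$ is a proper continuous bijection, and therefore a homeomorphism.
\end{proof}

\section{Uniqueness of the two families}
It remains to identify $\bz^{-1}$. The following Liouville theorem is a case of \cite[Theorem 1.5]{w2}. We prove it by the method of \cite{wr,sd}.

\begin{lemma}\label{liouville}
Let $F$ be continuous on $\bar\bbH$ and smooth in $\bbH$. Suppose that
\[
\cL F=0,\qquad F|_\bbR=0,\qquad F\geq-C(1+|z|).
\]
Then $F=kr^2$ for a constant $k\geq0$.
\end{lemma}
\begin{proof}
Regard $f=F/r^2$ as a function on $\bbR^5=\bbR\times\bbR^4$, with $H$ the first coordinate and $r$ the distance to the first axis. Away from the axis,
\[
\Delta f=f_{HH}+f_{rr}+\frac{3f_r}{r}=\frac{\cL F}{r^2}=0 .
\]
As $F$ vanishes on $\bbR$, we have $f=o(r^{-2})$ locally uniformly as $r\to0$. Hence $\int_{K\cap\{r\leq\epsilon\}}|f|=o(\epsilon^2)$ for every compact set $K$.

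Let $\psi$ be a test function, and let $\chi$ be a smooth function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Then $\int f\,\Delta(\chi(r/\epsilon)\psi)=0$. The difference $\Delta(\chi(r/\epsilon)\psi)-\Delta\psi$ is $O(\epsilon^{-2})$ and is supported in $\{r\leq\epsilon\}$. Letting $\epsilon\to0$ gives $\int f\Delta\psi=0$. By Weyl's lemma, $f$ extends to a harmonic function on $\bbR^5$.

Now fix $y\in\bbR^5$. For large $R$, the mean value property and the lower bound on $F$ give
\[
f(y)=\frac{1}{|B(y,R)|}\int_{B(y,R)}f\ \geq\ -\frac{C'R}{R^5}\int_{B(0,2R)}\frac1{r^2}\ =\ -\frac{C''}{R}.
\]
So $f\geq0$, and a non-negative harmonic function on $\bbR^5$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $\mu=\bz^{-1}:\bar\bbH\to\bar P$, which exists by Proposition \ref{global}. Since $Lx_1=Lx_2=0$, Lemma \ref{isothermal} gives $\cL\mu=0$ and $\mu|_\bbR=c$. For each $i$ consider
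\[
F_i=\nu_i\cdot(\mu-\mu_0)=l_i(\mu)-l_i(\mu_0)\geq-l_i(\mu_0).
\]
By (\ref{ALE}), Lemma \ref{liouville} applies, so $F_i=k_ir^2$ with $k_i\geq0$. The normals span $\bbR^2$. Therefore $\mu-\mu_0=-\frac12r^2\nu^\perp$ for a constant vector $\nu$, and $\det(\nu,\nu_i)=2k_i\geq0$. In other words, $\nu$ satisfies (\ref{cone}) and $\mu=\mu_\nu$.

Finally we recover the metric from $\mu$. Inverting $D\mu$ gives $\nabla H=\delta(\p_r\mu)^\perp$ and $\nabla r=-\delta(\p_H\mu)^\perp$, where $\delta=\det D\bz\neq0$. The identities in Lemma \ref{isothermal}(2) become
\[
A(\p_r\mu)^\perp=r\,\p_H\mu,\qquad A(\p_H\mu)^\perp=-r\,\p_r\mu .
\]
By (\ref{conjugate}) these say that $A\,D\xi_\nu=D\mu_\nu$. Hence
\begin{equation}\label{hess}
\Hess u=D\xi_\nu\,(D\mu_\nu)^{-1}=\Hess u_\nu,
\end{equation}
and $g=g_\nu$.
\end{proof}

\section{Uniqueness given the behaviour at infinity}\label{sec_asymptotic}
The wedge $P'=\{l_1>0,\ l_d>0\}$ contains $P$ and is the moment polygon of an orbifold $\bbC^2/\Gamma$. For $\nu'$ satisfying (\ref{cone}), the formulas preceding Theorem \ref{existence}, written for the two normals $\nu_1$ and $\nu_d$, define a potential $u'_{\nu'}$ on $P'$. This is the model metric with parameter $\nu'$. Following \cite{sd}, the hypothesis of Theorem \ref{asymptotic} means that
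\[
\Hess u-\Hess u'_{\nu'}\to0\quad\text{as }x\to\infty\text{ in }P .
\]
As in \cite{sd}, we compare limits of the two Hessians.

\begin{proof}[Proof of Theorem \ref{asymptotic}]
By Theorem \ref{unique}, $g=g_\nu$ for some $\nu$. Write $\xi=\xi_\nu$. From (\ref{conjugate}) and (\ref{hess}),
\begin{equation}\label{hess2}
\Hess u=\frac{\xi_H\xi_H^t+\xi_r\xi_r^t}{\det(\xi_H,r\xi_r)},
\end{equation}
where
\[
\xi_H=\nu+\sum_i\frac{\nu_{i+1}-\nu_i}{2\rho_i},\qquad r\xi_r=\nu_1+\sum_i\Big(1-\frac{H_i}{\rho_i}\Big)\frac{\nu_{i+1}-\nu_i}{2}.
\]
Choose $v$ with $v\cdot\nu_1>0$ and $v\cdot\nu_d>0$, and not orthogonal to any non-zero vector among $\nu,\nu'$. We let $t\to\infty$ along a ray $x_0+tv$ in $P$. The formula for $\mu_\nu$ gives
\begin{equation}\label{ray}
tv=H\nu_j^\perp-\tfrac12r^2\nu^\perp+O(1+r),
\end{equation}
where $j=1$ if $H\geq0$ and $j=d$ if $H<0$. Note that $\det(\nu_d,\nu_1)>0$.

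Suppose $\nu=0$. Pairing (\ref{ray}) with $\nu_j$ gives $t=O(1+r)$, so $r\to\infty$ and $H=O(r)$. The numerator of (\ref{hess2}) is $O(r^{-2})$, and the denominator is $\det(\nu_d,\nu_1)/(2|z|)+O(r^{-2})$. Hence $\Hess u\to0$.

Suppose $\nu\neq0$. Pairing (\ref{ray}) with $\nu_1+\nu_d$, both main terms on the right are non-negative and $\det(\nu,\nu_1+\nu_d)>0$, so $r=O(\sqrt t)$. Pairing with $\nu$ gives $H\det(\nu,\nu_j)=t\,v\cdot\nu+O(\sqrt t)$. So for large $t$ we have $\det(\nu,\nu_j)>0$, and $H$ has the sign of $v\cdot\nu$ and size comparable to $t$. Pairing with $\nu_j$ then shows that $r\to\infty$. Thus $\xi_H\to\nu$, $r\xi_r\to\nu_j$ and $\xi_r\to0$, and
\[
\Hess u\to\frac{\nu\nu^t}{\det(\nu,\nu_j)},\qquad j=\begin{cases}1&\text{if }v\cdot\nu>0,\\ d&\text{if }v\cdot\nu<0.\end{cases}
\]

The same computation applies to $u'_{\nu'}$, and by hypothesis the two limits agree. So either $\nu=\nu'=0$, or $\nu'=s\nu\neq0$ for some $s$. In the second case $s>0$, because the cone (\ref{cone}) contains no line. The index $j$ is then the same for both vectors, and the limits differ by the factor $s$. Hence $s=1$.
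\end{proof}

\end{document}
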